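\documentclass{amsart}
\usepackage[a4paper,centering,textwidth=145mm,textheight=205mm]{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\catC}{\mathcal{C}}
\newcommand{\catP}{\mathcal{P}}
\newcommand{\catS}{\mathcal{S}}
\newcommand{\gr}{\widetilde{\mathcal{C}}}
\newcommand{\smat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem*{property}{Property (T)}

\title[Transverse Lagrangians and octagons]{Transverse Lagrangians\\
and octagons of Witt groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the exactness of the octagon of Witt groups
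that Lewis and Tignol attach to a category with commuting conjugation
and duality. It consists in making a Lagrangian transverse to its
conjugate. This is done by Fitting's lemma when endomorphism algebras
are semilocal and rad-adically complete, and by a single intersection
in abelian categories, where the artinian hypothesis becomes
unnecessary.
\end{abstract}

\maketitle

\section*{Introduction}

Scalar extension and transfer along a quadratic extension tend to
arrange Witt groups into exact sequences of period~$8$. Such sequences
were found by Lewis for quaternion algebras and equivariant
forms~\cite{L2}, \cite{L3}, by Warshauer for asymmetric
forms~\cite{War}, and by Ranicki in $L$-theory~\cite{R}. For central
simple algebras with involution they are due to
Parimala--Sridharan--Suresh~\cite[App.~2]{BFP} and
Grenier-Boley--Mahmoudi~\cite{GBM}, and for Azumaya algebras over
semilocal rings to First~\cite{First}.

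Lewis--Tignol~\cite{LT} recently traced these octagons to a common
source. From a pseudo-abelian category $\catC$ with $\frac12$, carrying
a conjugation $(\iota,\lambda)$ and a commuting duality $(D,\delta)$,
they construct a double category $\catC'$ and a chain complex
\begin{equation}
\label{eq:octa}
\begin{split}
\xymatrix@C-6pt{
W(\catC,D,\delta)\ar[r]^-{\hat F}&
W(\catC',D',\delta')\ar[r]^-{\hat G}&
W(\catC,\iota D,-\delta_\alpha)\ar[r]^-{\check F}&
W(\catC',\iota'D',-\delta'_{\alpha'})\ar[d]^{\check G}\\
W(\catC',\iota'D',\delta'_{\alpha'})\ar[u]^{\check G}&
W(\catC,\iota D,\delta_\alpha)\ar[l]_-{\check F}&
W(\catC',D',-\delta')\ar[l]_-{\hat G}&
W(\catC,D,-\delta)\ar[l]_-{\hat F}
}
\end{split}
\end{equation}
Their main result is that it is exact in two cases: for the split exact
structure, if all endomorphism algebras in $\catC$ are semilocal and
rad-adically complete \cite[Th.~4.6]{LT}; and for the usual exact
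structure, if $\catC$ is abelian and artinian \cite[Th.~4.8]{LT}.
\medbreak

Our aim is to give a simpler proof of both statements: see
Theorems~\ref{thm:split} and~\ref{thm:abel}. The second is obtained for
\emph{every} abelian category. The argument has three steps. In
\S\ref{sec:dual} we treat morphisms $\iota X\to Y$ as odd morphisms
$X\to Y$, which reduces the eight maps to two formulas. The image of a
space under either formula carries a canonical involution $s$, and we
show in \S\ref{sec:symsp} that the space comes from the preceding vertex
if and only if its image splits as $L\oplus sL$ with $L$ a Lagrangian.
It remains to bring a given Lagrangian into this position, which is done
in \S\ref{sec:Witt}. In an abelian category one factors out
$L\cap sL$. In the split case a Fitting decomposition takes the place of
the intersection.

The proof in~\cite{LT} goes through iterated doubles and their
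periodicity up to similitude, anisotropic representatives, Witt
cancellation, a theorem of Youssin, and a study of the radical of fixed
subrings. None of these is needed here, and no result of~\cite{LT} is
used. Besides the elementary theory of Witt groups, including
sublagrangian reduction, we rely only on the descending chain condition
for principal ideals in semiprimary rings. As in~\cite{LT}, First's
theorem over non-complete semilocal rings is not covered.

Several ingredients are borrowed. Odd morphisms are a standard device in
the theory of supercategories, see~\cite{BE}, \cite[Lemma~1.1]{Mori};
there the double category is known as the Clifford twist~\cite{KKT}.
Lemma~\ref{lem:image} is a counterpart of~\cite[Lemma~3.3]{LT}. The
element $y$ in the proof of Theorem~\ref{thm:split} is, in other
notation, the one used for anisotropic spaces in~\cite[Prop.~4.3]{LT};
compare the treatment of hyperbolic involutions in~\cite{BST}. The
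identities~\eqref{eq:ab} are familiar from the theory of pairs of
projections~\cite{ASS}, and Lemma~\ref{lem:Fitting} is a known form of
Fitting's lemma, see~\cite{Drazin}, \cite{FirstSI}. Finally, the pair
$(L,sL)$ is a formation, so our strategy may be seen as an elementary
version of the principle, visible in Ranicki's braids~\cite{R}, that
exactness is governed by odd-dimensional $L$-groups. For abelian
categories the odd derived Witt groups vanish, by
Balmer--Walter~\cite{BW}.

\subsection*{Notation}

Throughout, $k$ is a commutative ring in which $2$ is invertible, and
$\catC$ is an essentially small additive $k$-linear category in which
idempotents split. Functors are $k$-linear. Identity morphisms are
denoted by $1$, and diagonal matrices by $\varphi\oplus\psi$. An
endomorphism $u$ with $u^2=1$ is called an involution. If $u$ lies in
$\catC$, the images of $\frac12(1\pm u)$ are its \emph{eigenobjects}.

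\section{Conjugations and dualities}
\label{sec:dual}

This section recalls the octagon and rewrites it in a more convenient
notation.

\subsection{Definitions}
\label{subsec:def}

The following definitions are those of~\cite{LT}. We are given a
contravariant functor $D$ and a covariant functor $\iota$ from $\catC$
to itself, with natural isomorphisms
\[
\delta_X\colon X\to DDX,\qquad \lambda_X\colon\iota\iota X\to X,\qquad
\alpha_X\colon\iota DX\to D\iota X
\]
such that $D(\delta_X)\delta_{DX}=1$,
$\lambda_{\iota X}=\iota(\lambda_X)$ and
\begin{equation}
\label{eq:comm}
\alpha_{\iota X}\,\iota(\alpha_X)=D(\lambda_X)\,\lambda_{DX},\qquad
\alpha_{DX}\,\iota(\delta_X)=D(\alpha_X)\,\delta_{\iota X}.
\end{equation}
The conjugate duality is $(\iota D,\delta_\alpha)$, where
$(\delta_\alpha)_X=\iota(\alpha_{DX})\lambda_{DDX}^{-1}\delta_X$.

An object of the double category $\catC'$ is a pair $(X,f_0)$, where
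$f_0\colon\iota X\to X$ is an isomorphism with
$f_0\iota(f_0)=\lambda_X$. A morphism $(X,f_0)\to(Y,g_0)$ is a morphism
$\varphi\colon X\to Y$ with $\varphi f_0=g_0\iota(\varphi)$. One sets
\[
\iota'(X,f_0)=(\iota X,-\iota(f_0)),\qquad
D'(X,f_0)=(DX,-D(f_0)^{-1}\alpha_X).
\]
On morphisms $\iota'$ and $D'$ act as $\iota$ and $D$, and
$\delta'=\delta$, $\lambda'=-\lambda$, $\alpha'=-\alpha$. Thus
$\delta'_{\alpha'}=\delta_\alpha$ on underlying objects.

A symmetric space for $(D,\delta)$ is a pair $(X,h)$, where
$h\colon X\to DX$ is an isomorphism with $D(h)\delta_X=h$; likewise for
the other dualities. With $\Lambda_X=\smat{0&\lambda_X\\1&0}$, the maps
in~\eqref{eq:octa} are induced by
\begin{align*}
\hat F(X,h)&=\bigl(X\oplus\iota X,\Lambda_X,
  h\oplus-\alpha_X\iota(h)\bigr),&
\hat G(X,f_0,h)&=\bigl(X,\alpha_X^{-1}D(f_0)h\bigr),\\
\check F(X,g)&=\bigl(X\oplus\iota X,\Lambda_X,
  g\oplus\iota(\alpha_Xg)\bigr),&
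\check G(X,f_0,g)&=\bigl(X,D(f_0)^{-1}\alpha_Xg\bigr).
\end{align*}

\subsection{Odd morphisms}

Enlarge $\catC$ to a $\mathbb{Z}/2$-graded category $\gr$ with the same
objects. The \emph{even} morphisms are those of $\catC$. The \emph{odd}
morphisms $X\to Y$ are the symbols $\psi j_X$ with
$\psi\in\Hom_\catC(\iota X,Y)$; in particular, $j_X\colon X\to\iota X$
is odd. Composition is defined by the rules
\begin{equation}
\label{eq:j}
j_Y\varphi=\iota(\varphi)j_X\quad
\text{for $\varphi\colon X\to Y$ even},\qquad
j_{\iota X}j_X=\lambda_X^{-1}.
\end{equation}
It is associative because $\lambda$ is natural and
$\lambda_{\iota X}=\iota(\lambda_X)$. Each $j_X$ is invertible, with
inverse $\lambda_Xj_{\iota X}$. We drop the subscript of $j$ when the
context determines it. Only homogeneous morphisms will occur.

\begin{lemma}
\label{lem:star}
Let $\nu_X=\alpha_Xj_{DX}$. The functor $D$ extends to a contravariant
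functor $\varphi\mapsto\varphi^*$ on $\gr$ with $j_X^*=\nu_X^{-1}$, and
$\varphi^{**}\delta_X=\delta_Y\varphi$ for every $\varphi\colon X\to Y$
in $\gr$.
\end{lemma}

\begin{proof}
Put $(\psi j_X)^*=\nu_X^{-1}D(\psi)$. This respects the two
rules~\eqref{eq:j}, since the naturality of $\alpha$ and the first
equation in~\eqref{eq:comm} give, for $\varphi\colon X\to Y$ even,
\[
\nu_XD(\varphi)=D\iota(\varphi)\,\nu_Y,\qquad
\nu_{\iota X}\nu_X=\alpha_{\iota X}\iota(\alpha_X)\lambda_{DX}^{-1}
=D(\lambda_X).
\]
The last assertion needs checking only for $\varphi=j_X$. We have
$j_X^{**}=(\nu_X^*)^{-1}=D(\alpha_X)^{-1}\nu_{DX}$, hence
$j_X^{**}\delta_X=D(\alpha_X)^{-1}\alpha_{DX}\iota(\delta_X)j_X
=\delta_{\iota X}j_X$ by the second equation in~\eqref{eq:comm}.
\end{proof}

For $n\in\mathbb{Z}/4$, let $\varepsilon_n=(-1)^{n(n+1)/2}$ and
$\eta_n=\varepsilon_n\varepsilon_{n+1}=(-1)^{n+1}$. A \emph{form of
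type~$n$} on $X$ is an isomorphism $h\colon X\to DX$ of parity $n$ such
that $h^*\delta_X=\varepsilon_nh$. Consider two kinds of \emph{spaces}:
\begin{itemize}
\item $\catS_n$ consists of the pairs $(X,h)$ with $h$ of type $n$;
\item $\catS'_n$ consists of the triples $(X,f,h)$ with $h$ of type $n$
and $f$ an odd involution of $X$ such that $f^*hf=\eta_nh$.
\end{itemize}
Isometries are even isomorphisms that preserve all the data.

If $f$ is an odd involution and $f^*hf=\eta_nh$, then $hf=\eta_nf^*h$
and $(f^*h)^*\delta_X=h^*\delta_Xf$. Therefore
\begin{equation}
\label{eq:scale}
\text{$h$ has type $n$}\iff\text{$f^*h$ has type $n+1$}.
\end{equation}
Writing ${}^\iota h=(j^{-1})^*hj^{-1}$, a form on $\iota X$, we may thus
define $F\colon\catS_n\to\catS'_n$ and $G\colon\catS'_n\to\catS_{n+1}$ by
\[
F(X,h)=\Bigl(X\oplus\iota X,\ \smat{0&j^{-1}\\ j&0},\
h\oplus\eta_n\,{}^\iota h\Bigr),\qquad G(X,f,h)=(X,f^*h).
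\]

\begin{proposition}
\label{prop:dict}
The categories of symmetric spaces and the functors
underlying~\eqref{eq:octa} are identified with
\begin{equation}
\label{eq:seq}
\catS_0\xrightarrow{F}\catS'_0\xrightarrow{G}
\catS_1\xrightarrow{F}\catS'_1\xrightarrow{G}
\catS_2\xrightarrow{F}\catS'_2\xrightarrow{G}
\catS_3\xrightarrow{F}\catS'_3\xrightarrow{G}\catS_0
\end{equation}
by replacing $f_0$ with $f=f_0j_X$, and $g\colon X\to\iota DX$ with
$h=j_{DX}^{-1}g$.
\end{proposition}

\begin{proof}
By~\eqref{eq:j}, $\iota D(\varphi)=j\varphi^*j^{-1}$ for $\varphi$ even,
and $(\delta_\alpha)_X=j\,\nu_{DX}\,\delta_X$. Thus
$(\iota D,\delta_\alpha)$ is the duality $(D,\delta)$ transported along
the isomorphisms $j_{DX}$. Explicitly, for $g=j_{DX}h$ and $\varphi$ even,
\[
\iota D(g)(\delta_\alpha)_X=j\,g^*\nu_{DX}\delta_X=j\,h^*\delta_X,
\qquad
\iota D(\varphi)\,g\,\varphi=j\,\varphi^*h\varphi.
\]
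As $(\varepsilon_0,\varepsilon_1,\varepsilon_2,\varepsilon_3)
=(1,-1,-1,1)$, this identifies the four vertices involving $\catC$.

The condition $f_0\iota(f_0)=\lambda_X$ reads $f^2=1$, and the morphisms
of $\catC'$ are the even morphisms that commute with the odd
involutions. Moreover,
\begin{equation}
\label{eq:fstar}
f^*=j_{DX}^{-1}\alpha_X^{-1}D(f_0),\qquad
f^*=(f^*)^{-1}=D(f_0)^{-1}\alpha_Xj_{DX}.
\end{equation}
Hence $D'(X,f)=(DX,-f^*)$ and $\iota'D'(X,f)=(\iota DX,jf^*j^{-1})$.
(By Lemma~\ref{lem:star}, these are indeed dualities on $\catC'$.) An
even $h\colon X\to DX$ is therefore a morphism in $\catC'$ if and only
if $hf=-f^*h$, and $g=jh\colon X\to\iota DX$ is one if and only if
$hf=f^*h$. This identifies the other four vertices.

The two equations~\eqref{eq:fstar} turn $\hat G$ and $\check G$
respectively into $G$. Finally, $\Lambda_Xj=\smat{0&j^{-1}\\ j&0}$ and
${}^\iota h=\alpha_Xjhj^{-1}$. The latter equals $\alpha_X\iota(h)$ if
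$h$ is even, and $j^{-1}\iota(\alpha_Xg)$ if $h=j^{-1}g$. Thus $\hat F$
and $\check F$ become $F$.
\end{proof}

We also write $F$ and $G$ for the underlying functors
$\catC\to\catC'$ and $\catC'\to\catC$, and we often denote a space and
its underlying object by the same letter. Idempotents split in $\catC'$,
since $f$ restricts to the image of any idempotent commuting with it.

\section{Symmetric spaces}
\label{sec:symsp}

Let $V$ be a space with form $h$. \emph{Here and below, conditions that
mention $f$ apply when $V$ lies in some $\catS'_n$, and are to be ignored
when it lies in some $\catS_n$.}

A \emph{polarisation} of $V$ is an even involution $u$ that commutes
with $f$ and satisfies $u^*hu=-h$. It amounts to a decomposition
$V=L\oplus L'$ into totally isotropic $f$-stable summands, namely the
eigenobjects for $+1$ and $-1$. The form then identifies $L'$ with the
dual of $L$, so $V$ is isometric to the hyperbolic space $H(L)$.
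Conversely, $H(L)$ has the polarisation $1\oplus-1$. If $\Phi$ is $F$ or
$G$ and $u$ is a polarisation, then so is $\Phi(u)$; therefore
\begin{equation}
\label{eq:H}
\Phi(H(L))\simeq H(\Phi(L)).
\end{equation}

A \emph{flip} of $V$ is an involution $s$, even or odd, that
anticommutes with $f$ and satisfies $s^*hs=\pm h$. A polarisation is
\emph{transverse} to $s$ if it anticommutes with $s$, that is, if $s$
interchanges $L$ and $L'$. The values of $F$ and $G$ have \emph{canonical
flips}:
\[
s=1\oplus-1\quad\text{on $F(X,h)$},\qquad
s=f\quad\text{on $G(X,f,h)$}.
\]

\begin{lemma}
\label{lem:image}
Let $\Psi$ and $\Phi$ be consecutive functors in~\eqref{eq:seq}. A space
$X$ in the source of $\Phi$ is isometric to a value of $\Psi$ if and
only if $\Phi(X)$ has a polarisation transverse to its canonical flip.
In particular, all the values of $\Phi\Psi$ are hyperbolic.
\end{lemma}

\begin{proof}
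Suppose $\Phi=G$, and let $(X,f,h)\in\catS'_n$. An even involution $y$
that anticommutes with $f$ satisfies $y^*(f^*h)y=-f^*(y^*hy)$. It is
therefore a polarisation of $G(X)$ if and only if $y^*hy=h$. If $X$ is a
value of $F$, then $y=1\oplus-1$ has these properties. Conversely, given
such a $y$, let $i\colon Y\to X$ be its eigenobject for $+1$. The other
eigenobject is $fij^{-1}\colon\iota Y\to X$, and the two are orthogonal
for $h$. Hence $(Y,i^*hi)\in\catS_n$, and
\[
(i,\ fij^{-1})\colon F(Y,i^*hi)\to(X,f,h)
\]
is an isometry: it intertwines the odd involutions, and the form on
$\iota Y$ is right because $f^*hf=\eta_nh$.

Suppose $\Phi=F$, and let $(X,h)\in\catS_n$. The even endomorphisms of
$X\oplus\iota X$ that anticommute with $1\oplus-1$ and commute with
$\smat{0&j^{-1}\\ j&0}$ are the matrices
\[
y=\begin{pmatrix}0&\theta j^{-1}\\ j\theta&0\end{pmatrix}
\qquad\text{with $\theta\colon X\to X$ odd}.
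\]
We have $y^2=\theta^2\oplus j\theta^2j^{-1}$ and
$y^*(h\oplus\eta_n\,{}^\iota h)y
=\eta_n\theta^*h\theta\oplus{}^\iota(\theta^*h\theta)$. Thus $y$ is a
polarisation if and only if $\theta^2=1$ and
$\theta^*h\theta=-\eta_nh=\eta_{n-1}h$. By~\eqref{eq:scale}, this means
that $(X,\theta,\theta^*h)$ lies in $\catS'_{n-1}$, and its image under
$G$ is then $(X,h)$. Conversely, if $(X,h)=G(X,\theta,g)$, then
$g=\theta^*h$, so every preimage has this form.
\end{proof}

\section{Witt groups}
\label{sec:Witt}

From now on, either $\catC$ and $\catC'$ have the split exact structure,
and \emph{subobject} means direct summand; or $\catC$ is abelian, with
its usual exact structure. In the second case the equivalences $\iota$
and $D$ are exact, and $\catC'$ is abelian because kernels and cokernels
inherit the odd involution.

An odd automorphism $s$ of $X$ acts on subobjects, preserving
inclusions: it sends $i\colon K\to X$ to the subobject $sK$ given by
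$sij^{-1}\colon\iota K\to X$. In both cases, the subobjects of $(X,f)$
in $\catC'$ are the $f$-stable subobjects of $X$. In the split case this
holds because, if $e$ is a projection onto an $f$-stable summand, then
$\frac12(e+fef)$ is one that commutes with $f$. Subobjects of a space in
$\catS'_n$ are always meant to be $f$-stable.

The orthogonal of $i\colon K\to V$ is $K^\perp=\ker(i^*h)$, where the
kernel of an odd morphism $\varphi$ is that of $j\varphi$. The map
$K\mapsto K^\perp$ is an inclusion-reversing involution that commutes
with flips. The subobject $K$ is a \emph{sublagrangian} if
$K\subset K^\perp$, and a \emph{Lagrangian} if $K=K^\perp$. A space with
a Lagrangian is \emph{metabolic}. By definition of the Witt group, the
class of $V$ vanishes if and only if $V\perp M$ is metabolic for some
metabolic $M$. We use sublagrangian
reduction~\cite[\S1.2.5]{Balmer}: \emph{if $K$ is a sublagrangian of
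$V$, then $K^\perp/K$, with the induced form, is a space with the same
Witt class as $V$.}

\begin{lemma}
\label{lem:sub}
Let $\Phi$ be $F$ or $G$, and let $X$ be a space in its source. Then
$K\mapsto\Phi(K)$ is an order isomorphism from the subobjects of $X$
onto the subobjects of $\Phi(X)$ that are stable under the canonical
flip, and $\Phi(K)^\perp=\Phi(K^\perp)$.
\end{lemma}

\begin{proof}
For $G$ the first assertion was noted above. The orthogonal of $K$ for
$f^*h$ is the orthogonal of $fK=K$ for $h$, whence the second. For $F$,
a subobject stable under $1\oplus-1$ has the form $K\oplus K_1$, with $K$
and $K_1$ subobjects of $X$ and $\iota X$. It is stable under the odd
involution if and only if $K_1=\iota K$. Its orthogonal is then
$K^\perp\oplus\iota(K^\perp)$, as the form is diagonal.
\end{proof}

It follows that $F$ and $G$ preserve metabolic spaces. They therefore
induce homomorphisms of Witt groups, and~\eqref{eq:octa} is a chain
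complex by Lemma~\ref{lem:image}. Its exactness will be derived from the
following transversality property:

\begin{property}
Every metabolic space $V$ with a flip $s$ has an $s$-stable
sublagrangian $K$ such that $K^\perp/K$ admits a polarisation transverse
to the flip induced by $s$.
\end{property}

\begin{proposition}
\label{prop:exact}
If Property~\textup{(T)} holds, the octagon~\eqref{eq:octa} is exact.
\end{proposition}

\begin{proof}
Let $\Psi$ and $\Phi$ be consecutive functors in~\eqref{eq:seq}, and let
$X$ be a space such that the Witt class of $\Phi(X)$ vanishes.

We first arrange that $\Phi(X)$ is metabolic. Choose a metabolic space
$M$ such that $\Phi(X)\perp M$ is metabolic, and let $N$ be its
underlying object in $\catC$ or $\catC'$. Interchanging the summands is a
polarisation of $M\perp-M$, which shows that $M\perp-M\simeq H(N)$.
Hence $\Phi(X)\perp H(N)$ is metabolic. Now $N$ is a direct summand of
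$\Phi(N_1)$ for some object $N_1$. Indeed, if $\Phi=G$, then
$GF(N)=N\oplus\iota N$. If $\Phi=F$ and $N=(Y,\theta)$, then
$\smat{1\\ j\theta}\colon N\to F(Y)$ is a morphism in $\catC'$ with left
inverse $\frac12(1,\ \theta j^{-1})$. Writing $\Phi(N_1)\simeq N\oplus
N_2$, we see from~\eqref{eq:H} that
\[
\Phi\bigl(X\perp H(N_1)\bigr)\simeq\Phi(X)\perp H(N)\perp H(N_2)
\]
is metabolic. We replace $X$ by $X\perp H(N_1)$, which has the same
class.

Apply Property~(T) to $\Phi(X)$ with its canonical flip. By
Lemma~\ref{lem:sub}, the resulting sublagrangian is $\Phi(K)$ for a
sublagrangian $K$ of $X$, and
$\Phi(K)^\perp/\Phi(K)=\Phi(K^\perp/K)$, the induced flip being the
canonical one. By Lemma~\ref{lem:image}, the space $K^\perp/K$ is
isometric to a value of $\Psi$. It has the same Witt class as $X$.
\end{proof}

\subsection{The split exact structure}

A ring $E$ with Jacobson radical $R$ is \emph{semilocal and rad-adically
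complete} if $E/R$ is artinian and $E\to\varprojlim E/R^m$ is bijective.
The rings $E/R^m$ are then semiprimary: their radical is nilpotent, with
artinian quotient. By a theorem of Bass, a semiprimary ring satisfies the
descending chain condition on principal left ideals and on principal
right ideals, see~\cite[(23.19), (23.20)]{Lam}.

\begin{lemma}
\label{lem:Fitting}
Let $E$ be semilocal and rad-adically complete, and let $t\in E$. There
is a unique idempotent $p\in E$ such that $pt=tp$, the element $pt$ is a
unit of $pEp$, and $(1-p)t$ is nilpotent modulo each $R^m$. It is fixed
by every automorphism or anti-automorphism of $E$ that fixes~$t$.
\end{lemma}

\begin{proof}
In $S=E/R^m$ the chains $t^iS$ and $St^i$ become stationary. Hence so do
the images and the kernels of the powers of left multiplication by $t$.
For $d$ large we get Fitting's decomposition into right ideals
\[
S=t^dS\oplus\{z\in S\mid t^dz=0\},
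\]
with $t$ acting bijectively on the first summand and nilpotently on the
second. The projection onto the first summand is left multiplication by
an idempotent $p_m$, which has the three required properties in $S$. Any
idempotent with these properties yields the same decomposition, so $p_m$
is unique. Consequently the $p_m$ are compatible as $m$ varies, as are
the inverses of the $p_mt$, and we obtain $p$ and its uniqueness in the
limit. The last assertion follows from uniqueness, since automorphisms
and anti-automorphisms preserve $R$.
\end{proof}

\begin{theorem}
\label{thm:split}
If $\End_\catC(X)$ is semilocal and rad-adically complete for every
$X\in\catC$, then the octagon~\eqref{eq:octa} is exact for the split
exact structure.
\end{theorem}

\begin{proof}
We verify Property~(T). Let $V$ be a metabolic space with form $h$ and
flip $s$. Let $E$ be the ring of all even endomorphisms of $V$, whether
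or not they commute with $f$; it is an endomorphism algebra in $\catC$.
It has the anti-automorphism $\sigma(z)=h^{-1}z^*h$, and an involution
$u\in E$ commuting with $f$ is a polarisation if and only if
$\sigma(u)=-u$.

Such a $u$ exists. Indeed, let $e$ be a projection onto a Lagrangian,
commuting with $f$. That Lagrangian is the kernel of the idempotent
$\sigma(e)$, so $\sigma(e)e=0=(1-e)(1-\sigma(e))$, and we may take
$u=e-\sigma(e)$.

Then $v=sus$ is also a polarisation. The elements $a=\frac12(u+v)$ and
$b=\frac12(u-v)$ commute with $f$ and satisfy
\begin{equation}
\label{eq:ab}
a^2+b^2=1,\qquad ab+ba=0,
\end{equation}
as well as $\sigma(a)=-a$, $\sigma(b)=-b$, $sas=a$ and $sbs=-b$.
Therefore $t=b^2$ is fixed by $\sigma$ and by conjugation by each of
$u$, $v$, $s$, $f$. The same holds for the idempotent $p$ attached to $t$
by Lemma~\ref{lem:Fitting}. The images of $1-p$ and $p$ thus give an
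orthogonal decomposition $V=V_0\perp V_1$ that is stable under $a$, $b$,
$s$ and $f$.

On $V_0$ the powers of $t$ tend to $0$, so we may form
\[
x=a(1-t)^{-1/2}=a\sum_{i\geq0}\binom{2i}{i}4^{-i}\,t^i .
\]
As $a$ commutes with $t$ and $a^2=1-t$, we have $x^2=1$. Automorphisms
and anti-automorphisms of $E$ are continuous, so $\sigma(x)=-x$ and $x$
commutes with $s$ and $f$. The eigenobject $K$ of $x$ for $+1$ is
therefore an $s$-stable Lagrangian of $V_0$. In $V$ we have
$K^\perp=K\oplus V_1$, hence $K^\perp/K=V_1$.

On $V_1$ the element $t=(1-a)(1+a)$ is invertible, and
$(1-a)b=b(1+a)$ by~\eqref{eq:ab}. We may therefore set
\[
y=(1-a)^{-1}b=b(1+a)^{-1}.
\]
Then $y^2=(1-a)^{-1}t(1+a)^{-1}=1$ and $\sigma(y)=-b(1+a)^{-1}=-y$.
Moreover $y$ commutes with $f$ and $sys=-y$. Thus $y$ is a polarisation
of $V_1$ transverse to $s$.
\end{proof}

\subsection{Abelian categories}

\begin{theorem}
\label{thm:abel}
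If $\catC$ is abelian, then the octagon~\eqref{eq:octa} is exact for the
usual exact structure.
\end{theorem}

\begin{proof}
We verify Property~(T). Let $L$ be a Lagrangian of a space $V$ with flip
$s$. Then $sL$ is also a Lagrangian; it is $f$-stable because $sf=-fs$.
The subobject $K=L\cap sL$ is $s$-stable, and
$K^\perp=L^\perp+(sL)^\perp=L+sL$ contains $K$. Therefore
\[
K^\perp/K=L/K\oplus sL/K .
\]
The two summands are totally isotropic and are interchanged by $s$, so
they define a transverse polarisation.
\end{proof}

\subsection{Example: Regular rings}

Let $A$ be a von Neumann regular $k$-algebra, and let $\catP_A$ be the
category of finitely generated projective right $A$-modules. Finitely
generated submodules of such modules are direct
summands~\cite[Th.~1.11]{Goodearl}, so $\catP_A$ is abelian and its two
exact structures coincide, as do those of its double.
Theorem~\ref{thm:abel} shows that the octagon is exact for every
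commuting conjugation and duality on $\catP_A$, in particular for the
Witt groups of hermitian forms over $A$ and a twisted quadratic extension
considered in~\cite[\S3.3]{LT}. When $A$ is not semisimple, for instance
an infinite product of fields, $A$ is not semilocal and $\catP_A$ is not
artinian, so this case lies outside both hypotheses of~\cite{LT}.

\end{document}
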